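# Preemptive Throughput Maximization on a Fixed Number of Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs with release dates, deadlines, processing requirements and weights are to be scheduled on $m$ parallel machines, with preemption and migration, so as to maximize the total weight of the jobs that finish on time. On two machines this problem has been known to be NP-hard since 1992, but only in the ordinary sense. We solve it in pseudo-polynomial time for every fixed $m$, even when the machines have different speeds. The algorithm is a dynamic program, and it extends to $m$ speed-scalable processors that share a budget of energy. We also prove that, for every fixed $m\ge2$, the problem on identical machines remains NP-hard when all jobs have the same length and the same weight. This answers a question of Baptiste, Chrobak, Dürr, Jawor and Vakhania.

## 1 Introduction

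Lawler [15] showed in 1990 that the weighted throughput of preemptive jobs on one machine can be maximized in pseudo-polynomial time. We study the same problem on several machines.

An instance has jobs $1,\dots,n$. Job $j$ has a processing requirement $p_j\ge1$, a weight $w_j\ge0$, a release date $r_j$ and a deadline $d_j>r_j$. Its *window* is $[r_j,d_j)$. There are $m$ machines with speeds $v_1\ge\dots\ge v_m\ge1$, and all data are integers. A job may be interrupted and resumed on any machine. At any time, a machine runs at most one job and a job runs on at most one machine. A job is *on time* if it receives $p_j$ units of work inside its window, and *late* otherwise. The goal is to maximize the total weight of the on-time jobs.

For fixed $m$ the problem is written $Qm|r_j,pmtn|\sum w_jU_j$, with $Pm$ in place of $Qm$ when all speeds are 1. We put $P=\sum_jp_j$ and $W=\sum_jw_j$.

| Machines | Weights | Assumptions | Result |
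|---|---|---|---|
| one | yes | $r_j$, pmtn | $O(n^3W^2)$ [15] |
| one | yes | $r_j$, pmtn, $p_j=p$ | $O(n^4)$ [6] |
| $Qm$ | yes | pmtn, no release dates | pseudo-polynomial [13] |
| $Pm$ | yes | $r_j$, $p_j=p$, no preemption | polynomial [5] |
| $P2$ | no | $r_j$, pmtn | NP-hard [8] |
| $Qm$ | yes | $r_j$, pmtn | $O(n^4P^{6m+5})$ **[Theorem 3]** |
| $Pm$, $m\ge2$ | no | $r_j$, pmtn, $p_j=p$ | NP-hard **[Theorem 5]** |
| one, speed-scalable | yes | $r_j$, pmtn | pseudo-polynomial [2] |
| $m$, speed-scalable | yes | $r_j$, pmtn | pseudo-polynomial **[Theorem 4]** |

*Table 1: Exact throughput maximization for fixed $m$.*

### 1.1 Related Work and Contribution

Without release dates, Lawler solved the problem in pseudo-polynomial time for fixed $m$ [13], and proved the unweighted problem NP-hard when $m$ is part of the input [14]. With release dates, Du, Leung and Wong [8] proved ordinary NP-hardness on two identical machines. As far as we know, neither strong NP-hardness nor a pseudo-polynomial algorithm had been established for any fixed $m\ge2$. We give such an algorithm for every fixed $m$. Only the processing requirements need to be written in unary.

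Jobs of equal length can be scheduled optimally in polynomial time on one machine [6], and on a fixed number of identical machines if preemption is forbidden [5]. Baptiste et al. [6] asked about the unweighted preemptive problem on parallel machines, and the 2024 survey [16] repeats the question. The closest hardness results concern the weighted problem [7] and unit-time open shops [12], which correspond to jobs of length $m$ on $m$ machines. Both need an unbounded number of machines. We prove hardness on two. Hence every problem between $P2|r_j,p_j=p,pmtn|\sum U_j$ and $Qm|r_j,pmtn|\sum w_jU_j$ is NP-hard, and none is strongly NP-hard unless P = NP.

Our starting point is the dynamic program of Angel, Bampis and Chau [2] for one speed-scalable processor, which builds on those of Lawler [15] and Baptiste [4]. Its subproblems consist of the jobs that are released in a given interval and are among the first $k$ in deadline order. An exchange argument shows that the job with the last deadline runs only when no other job is waiting. The other jobs therefore form independent blocks.

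On two machines this property fails. Three jobs of length 3 with windows $[0,3)$, $[0,4)$ and $[0,5)$ can all be on time, but only if the third runs while the second waits [6]. Our main observation, Proposition 1, is that the exchange argument still gives enough: at most $m$ jobs with later deadlines enter any block. A dynamic program can list these jobs explicitly.

Combining this observation with the second idea of [2], a grid of rational time points, we also solve the speed-scaling problem on $m$ processors with migration. The exact multiprocessor algorithms of Angel, Bampis, Chau and Thang [3] apply to special non-preemptive instances.

Section 2 reduces the problem to one with unit slots. Sections 3 and 4 give the algorithms, and Section 5 gives the hardness proof. Two routine proofs are in the Appendix.

## 2 Preliminaries

Number the jobs so that $d_1\le\dots\le d_n$. For a vector $y$ and a set $X$, let $y(X)=\sum_{j\in X}y_j$. Let $p[X]$ be the vector that equals $p_j$ for $j\in X$ and 0 elsewhere.

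We use two classical results. The first is the max-flow min-cut theorem, with flow integrality, applied to Horn's network [10].

**Theorem 1.** *Suppose that each slot $u$ has an integer capacity $c_u$, and that each job $j$ has a demand $y_j\ge0$ and a set of allowed slots. Let $n_X(u)$ be the number of jobs of $X$ allowed in $u$. There exist numbers $x_{ju}\in[0,1]$, zero on forbidden pairs, with $\sum_ux_{ju}=y_j$ and $\sum_jx_{ju}\le c_u$, if and only if*
$$y(X)\le\sum_u\min\{c_u,n_X(u)\}\qquad\text{for every set }X\text{ of jobs.}$$
*If the demands are integers, the $x_{ju}$ can be taken in $\{0,1\}$.*

**Theorem 2** (Horvath, Lam and Sethi [11]). *Let $g(h)=v_1+\dots+v_{\min\{h,m\}}$. Given amounts of work, one per job, can be executed preemptively in an interval of length $\ell$ if and only if, for every $h$, any $h$ of the amounts sum to at most $\ell g(h)$.*

**Definition 1.** A *slot instance* has slots $0,\dots,L-1$ with capacities $c_u\in\{1,\dots,m\}$. Job $j$ is allowed in slot $u$ if $r_j\le u<d_j$. A *slot schedule* assigns to each slot $u$ a set of at most $c_u$ allowed jobs, which are said to *run* in $u$. Its *load* is the vector that counts the slots of each job. An *$S$-schedule* is a slot schedule with load $p[S]$.

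The next lemma, proved in the Appendix, uses the decomposition of speeds into layers due to Federgruen and Groenevelt [9].

**Lemma 1.** *From an instance of $Qm|r_j,pmtn|\sum w_jU_j$ one can construct a slot instance with $L\le2nP$ and with the same processing requirements, weights and deadline order, such that a set $S$ can be completed on time if and only if an $S$-schedule exists.*

**Definition 2.** A slot schedule is *ordered* if the following holds for all jobs $j<a$ and all slots $u<u'$ in which $j$ is allowed. If $a$ runs in $u$, $j$ does not run in $u$, and $j$ runs in $u'$, then $a$ also runs in $u'$.

In words, once a job with a later deadline has overtaken $j$, it runs whenever $j$ does.

**Lemma 2.** *For every slot schedule there is an ordered one with the same load.*

*Proof.* Among the schedules with this load, take one that maximizes the sum of $j\cdot u$ over all pairs such that $j$ runs in $u$. Suppose that $j,a,u,u'$ violate Definition 2. Move $j$ from $u'$ to $u$, and move $a$ from $u$ to $u'$. This is allowed because $r_a\le u<u'<d_j\le d_a$. The sum grows by $(a-j)(u'-u)>0$, a contradiction. ∎

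**Definition 3** (as in [2]). Let $J(k,s,t)=\{j\le k: s\le r_j<t\}$.

## 3 The fixed-speed case

In this section we work with a slot instance. We write $[s,t)$ for the slots $s,\dots,t-1$, and OPT for the largest weight of a set $S$ that has an $S$-schedule. We first identify the points at which a schedule can be split.

**Definition 4.** Fix a slot schedule and let $0\le k\le n$. A point $x\in\{0,\dots,L\}$ is a *$k$-cut* if every job $j\le k$ that has $r_j<x$ and runs in some slot $u\ge x$ also runs in slot $x-1$.

The points $0$ and $L$ are $k$-cuts for all $k$. Every point is a $0$-cut, and every $k$-cut with $k\ge1$ is a $(k-1)$-cut.

**Proposition 1.** *Let $s<t$ be consecutive $k$-cuts of an ordered schedule. Every job $a>k$ that runs in $[s,t)$ runs in slot $t-1$. In particular, there are at most $m$ such jobs.*

*Proof.* Let $u$ be the last slot of $[s,t)$ in which $a$ runs, and suppose that $u<t-1$. Then $s<u+1<t$, so $u+1$ is not a $k$-cut. Hence some job $j\le k$ with $r_j\le u$ does not run in $u$ but runs later. Let $u'$ be its first slot after $u$.

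If $u'\ge t$, then $j$ runs in slot $t-1$, because $t$ is a $k$-cut. As $t-1>u$, this contradicts the choice of $u'$. So $u'\le t-1$. Since $j<a$ and the schedule is ordered, $a$ runs in $u'$. This contradicts the choice of $u$. ∎

A subproblem prescribes the amount of work of a few jobs. Each of the other jobs of $J(k,s,t)$ is either executed completely or rejected.

**Definition 5.** A *demand* is an integer vector $q$ with $0\le q_j\le p_j$ for all $j$ and with at most $3m+1$ nonzero entries.

**Definition 6.** For $0\le k\le n$, $0\le s<t\le L$ and a demand $q$, let $G_k(s,t,q)$ be the largest of the following values, or $-\infty$ if there is none. A rule applies only if all vectors passed to $G$ are demands.

- **(R0)** The value $0$, if $k=0$, $t=s+1$, and $q$ is the indicator vector of a set of at most $c_s$ jobs allowed in slot $s$.
- **(R1)** The value $G_{k-1}(s,t,q)$, if $k\ge1$.
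- **(R2)** The value $w_k+G_{k-1}(s,t,q+p[\{k\}])$, if $k\ge1$, $s\le r_k<t$ and $q_k=0$.
- **(R3)** The value $G_k(s,x,q')+G_k(x,t,q'')+w(Y)$, for any $s<x<t$, any $Y\subseteq J(k,s,x)$ on which $q$ vanishes, and any $q',q''$ such that
$$q'+q''=q+p[Y],\tag{1}$$
$$q'_j>0\quad\text{for every }j\in J(k,s,x)\text{ with }q''_j>0.\tag{2}$$

Each recursive rule decreases $k$ or $t-s$, so $G$ is well defined. In (R3), the set $Y$ holds the newly accepted jobs whose work is shared between the two sides. Condition (2) prevents a job from being accepted twice.

**Proposition 2.** $G_n(0,L,0)=\mathrm{OPT}$.

*Proof.* **The inequality $G_n(0,L,0)\le\mathrm{OPT}$.**

We show by induction that, whenever $G_k(s,t,q)$ is finite, there is a set $S\subseteq J(k,s,t)$ such that

- $q$ vanishes on $S$,
- $w(S)=G_k(s,t,q)$, and
- some slot schedule within $[s,t)$ has load $q+p[S]$.

Consider the rule that attains the maximum. For (R0), take $S=\emptyset$. For (R1), keep the set and the schedule given by induction. For (R2), keep the schedule and add $k$ to the set.

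For (R3), let $S'\subseteq J(k,s,x)$ and $S''\subseteq J(k,x,t)$ be the sets given by induction. They are disjoint. On $S'$ we have $q'=0$, and hence $q''=0$ by (2). On $S''$ we have $q''=0$. We also have $q'=0$ there, because these jobs cannot run before $x$.

By (1), the sets $S'$ and $S''$ therefore avoid both $Y$ and the support of $q$. So $S=S'\cup S''\cup Y$ is a disjoint union on which $q$ vanishes, and it has the required weight. The two schedules together have load
$$q'+p[S']+q''+p[S'']=q+p[S].$$
This completes the induction. The case $(k,s,t,q)=(n,0,L,0)$ gives the inequality.

**The inequality $G_n(0,L,0)\ge\mathrm{OPT}$.**

Let $S^*$ be an optimal set. By Lemma 2 we may fix an ordered $S^*$-schedule. Let $I(k,s,t)$ be the set of jobs of $S^*\cap J(k,s,t)$ that run entirely within $[s,t)$. Define $q(k,s,t)$ by writing the load of the schedule in $[s,t)$ as
$$q(k,s,t)+p[I(k,s,t)].$$
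Call a triple $(k,s,t)$ *good* if $s<t$ are $k$-cuts and at most $m+1$ jobs $a>k$ run in $[s,t)$.

For a good triple, $q(k,s,t)$ is a demand. Indeed, let $j\le k$ be in its support. If $r_j<s$, then $j$ runs in slot $s-1$, since $s$ is a $k$-cut. Otherwise $j\in J(k,s,t)\setminus I(k,s,t)$, so $j$ runs in a slot $u\ge t$, and hence in slot $t-1$. The support thus has at most $2m$ jobs $j\le k$ and at most $m+1$ others.

We now prove, by induction on $k$ and then on $t-s$, that every good triple satisfies
$$G_k(s,t,q(k,s,t))\ge w(I(k,s,t)).\tag{3}$$

*Case 1: there is a $k$-cut $x$ with $s<x<t$.* The triples $(k,s,x)$ and $(k,x,t)$ are good. Put $q'=q(k,s,x)$, $q''=q(k,x,t)$ and
$$Y=I(k,s,t)\setminus\big(I(k,s,x)\cup I(k,x,t)\big).$$
A job of $I(k,s,t)$ released at or after $x$ belongs to $I(k,x,t)$, so $Y\subseteq J(k,s,x)$. The vector $q(k,s,t)$ vanishes on $Y$. Adding the loads of the two parts gives (1).

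If $j\in J(k,s,x)$ and $q''_j>0$, then $j\notin I(k,s,x)$, and $j$ runs in slot $x-1$ because $x$ is a $k$-cut. So $q'_j>0$, which is (2). Rule (R3) and induction give (3).

*Case 2: $s$ and $t$ are consecutive $k$-cuts, and $k=0$.* Then $t=s+1$ and $I(0,s,t)=\emptyset$. Rule (R0) gives (3).

*Case 3: $s$ and $t$ are consecutive $k$-cuts, and $k\ge1$.* By Proposition 1, at most $m$ jobs $a>k$ run in $[s,t)$. Hence $(k-1,s,t)$ is good.

If $k\notin I(k,s,t)$, then passing from $k$ to $k-1$ changes neither $I$ nor $q$, and we apply (R1). Otherwise it removes $k$ from $I$ and adds $p[\{k\}]$ to $q$, and we apply (R2). In both cases induction gives (3).

Finally, $(n,0,L)$ is good, with $I(n,0,L)=S^*$ and $q(n,0,L)=0$. ∎

**Theorem 3.** *For every fixed $m$, the problem $Qm|r_j,pmtn|\sum w_jU_j$ can be solved with $O(n^4P^{6m+5})$ arithmetic operations.*

The operations are counted in the Appendix.

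## 4 The speed-scaling case

We now take $m$ identical processors whose speeds can be varied freely and independently. A processor running at speed $v$ draws power $v^\alpha$, for a constant $\alpha>1$. Preemption and migration are allowed. We maximize the weight of the on-time jobs subject to a budget $E$ on the total energy.

In this section the earliest release date is 0, and $L$ denotes the largest deadline. By convexity, a job that runs for a total time $\tau$ is best run at the constant speed $p_j/\tau$. It then uses energy $e_j(\tau)=p_j^\alpha/\tau^{\alpha-1}$.

Running times are now fractional, and a common denominator for all of them may be exponentially large. We therefore use slots of different lengths. Definition 2 applies to such slots without change. The speed classes in the next proof are those of Albers, Antoniadis and Greiner [1].

**Proposition 3.** *Every set $S$ of jobs has a minimum-energy schedule with the following properties.*

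1. *Each unit interval $[z,z+1)$, with $z$ an integer, is divided into at most $P$ equal slots, and jobs run in whole slots.*
2. *For each job $j$ there is an integer $i_j\le P$ such that the running time of $j$ in every unit interval is a multiple of $1/i_j$.*
3. *The schedule is ordered.*

*Proof.* For $X\subseteq S$, let $n_X(z)$ count the jobs of $X$ that are *available* in $[z,z+1)$, meaning that their windows contain it. Put $f(X)=\sum_z\min\{m,n_X(z)\}$. By Theorems 1 and 2, running times $(\tau_j)_{j\in S}$ can be realized if and only if $\tau(X)\le f(X)$ for all $X\subseteq S$.

Take a schedule whose running times minimize $\sum_je_j(\tau_j)$. Call $X$ *tight* if $\tau(X)=f(X)$. Since $f$ is submodular, tight sets are closed under union and intersection.

Every job $j$ lies in a tight set, as otherwise $\tau_j$ could be increased. The smallest tight set containing $j$ has no job $a$ slower than $j$. Otherwise a little time could be moved from $a$ to $j$, and this would save energy because $e_j'(\tau_j)=-(\alpha-1)(p_j/\tau_j)^\alpha$. Consequently, for every $v$, the set $X_v$ of jobs of speed at least $v$ is tight.

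A *class* is a maximal set of jobs of equal speed. Each class $C$ is the difference of two nested tight sets, so $\tau(C)$ is an integer. For $j\in C$, the time $\tau_j=p_j\tau(C)/p(C)$ is thus a multiple of $1/p(C)$. Put $i_j=p(C)$.

By tightness, $X_v$ receives exactly $\min\{m,n_{X_v}(z)\}$ units of time in each $[z,z+1)$. This leaves two kinds of unit interval.

- If at most $m$ jobs of $S$ are available, all of them run throughout. We keep the interval as one slot.
- Otherwise, say that the interval is *owned* by the class $C$ of the $m$-th fastest available job. Available jobs faster than $C$ run throughout, slower ones do not run, and $C$ shares the remaining processors. We divide the interval into $p(C)$ equal slots.

The time that a job $j\in C$ receives in the intervals owned by $C$ is $\tau_j$ minus an integer. It therefore amounts to a whole number of slots of length $1/p(C)$. By the integrality part of Theorem 1, we can rearrange $C$ within these intervals so that it uses whole slots. These slots have equal length, so Lemma 2 lets us make the schedule of $C$ on them ordered. Doing this for every class preserves $\tau$ and gives properties 1 and 2.

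Suppose that $j,a,u,u'$ violate Definition 2. Both jobs are available in both slots, and in each slot one of them does not run. So both slots are owned, say by classes of speeds $v$ and $v'$. Slot $u$ gives $\mathrm{speed}(a)\ge v\ge\mathrm{speed}(j)$, and slot $u'$ gives $\mathrm{speed}(j)\ge v'\ge\mathrm{speed}(a)$. Hence one class contains both jobs and owns both slots, contrary to the construction. ∎

**Definition 7.** Let $\Phi$ and $\Lambda$ be the sets of rationals in $[0,L]$ with denominator at most $P$ and at most $P^3$, respectively. A *demand* is now a vector in $\Lambda^n$ with at most $3m+1$ nonzero entries.

For $s<t$ in $\Phi$, a demand $q$ and a weight $y\in\{0,\dots,W\}$, let $E_k(s,t,q,y)$ be the smallest of the following values, or $+\infty$ if there is none. All arguments must stay within their ranges.

- **(R0′)** The value $0$, if $k=y=0$ and $q$ has at most $m$ nonzero entries, each equal to $t-s$ and belonging to a job whose window contains $[s,t)$.
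- **(R1′)** The value $E_{k-1}(s,t,q,y)$, if $k\ge1$.
- **(R2′)** The value $e_k(\tau)+E_{k-1}(s,t,q+\tau\mathbf 1_k,y-w_k)$, if $k\ge1$, $s\le r_k<t$, $q_k=0$ and $0<\tau\in\Lambda$. Here $\mathbf 1_k$ is the $k$-th unit vector.
- **(R3′)** The value $E_k(s,x,q',y')+E_k(x,t,q'',y'')+\sum_{j\in Y}e_j(\tau_j)$, if $y'+y''+w(Y)=y$ and the conditions of (R3) hold with $p_j$ replaced by $\tau_j:=q'_j+q''_j>0$ for $j\in Y$.

**Proposition 4.** *$E_n(0,L,0,y)$ is the minimum energy needed to complete on time a set of jobs of weight exactly $y$.*

*Proof.* **The entry is at least the minimum energy.**

We repeat the first induction of Proposition 2. A finite entry $E_k(s,t,q,y)$ yields a set $S\subseteq J(k,s,t)$ of weight $y$ on which $q$ vanishes, together with a schedule within $[s,t)$. Each job $j\in S$ runs for some time $\tau_j>0$, each other job runs for time $q_j$, and the entry equals $\sum_{j\in S}e_j(\tau_j)$. The disjointness argument for (R3) used only that the amounts added on $Y$ are positive, so it applies to (R3′).

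**The entry is at most the minimum energy.**

Take a best set of weight $y$ and its schedule from Proposition 3. Define the $k$-cuts among the slot boundaries of this schedule, reading "slot $x-1$" as the slot that ends at $x$. These boundaries lie in $\Phi$ and include all release dates and deadlines. The proof of Proposition 1 does not use the slot lengths, so it remains valid.

Consider the running time of a job $j$ between two boundaries $s<t$. Whole unit intervals contribute a multiple of $1/i_j$. Each of the at most two partial unit intervals contributes a multiple of its own slot length. The sum has denominator at most $P^3$, so it lies in $\Lambda$.

Measure loads in time. Then $q(k,s,t)$ is again a demand for every good triple. The three cases of Proposition 2, with the primed rules and the actual running times $\tau_j$, give
$$E_k\big(s,t,q(k,s,t),w(I(k,s,t))\big)\le\sum_{j\in I(k,s,t)}e_j(\tau_j).$$
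The triple $(n,0,L)$ gives the claim. ∎

**Theorem 4.** *For every fixed $m$, the weighted throughput on $m$ speed-scalable processors with preemption, migration and an energy budget can be maximized with $n(W+1)^2(2LP)^{O(m)}$ operations.*

*Proof.* Return the largest $y$ with $E_n(0,L,0,y)\le E$. We have $|\Phi|=O(LP^2)$ and $|\Lambda|=O(LP^6)$. There are at most $(n|\Lambda|)^{3m+1}$ demands, and $n\le P$. Enumerating all applications of the rules gives the bound. ∎

As in [2], evaluating, adding and comparing energies count as single operations. For integer $\alpha$, all energies involved are rationals of polynomial length.

## 5 The equal-length case

We return to identical machines of speed 1. The next result shows that Theorem 3 cannot be improved to polynomial time unless P = NP, even for unweighted jobs of equal length.

**Theorem 5.** *For every fixed $m\ge2$, the problem $Pm|r_j,p_j=p,pmtn|\sum U_j$ is NP-hard.*

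We reduce from Partition: given positive integers $a_1,\dots,a_\nu$ with sum $2N$, decide whether some of them sum to $N$. Put $b_i=a_i/N$. The $b_i$ sum to 2, and we seek $R\subseteq\{1,\dots,\nu\}$ with $b(R)=1$. All jobs have length $p=80$. Multiplying all times and lengths by $N$ makes the data integral.

The instance has a chain of gadgets on each side of time 0. Each chain must select items of total size at least 1. Jobs with nested windows prevent the two chains from selecting the same item.

**Gadgets.** For $i=1,\dots,\nu$, the $i$-th right gadget has origin $o_i=220(i-1)-1$. It has six jobs, whose windows in *local time*, measured from $o_i$, are as follows.

| $A_i$ | $B_i$ | $C_i$ | $D_i$ | $F_i$ | $T_i$ |
|---|---|---|---|---|---|
| $[0,81)$ | $[80,161)$ | $[140,221)$ | $[160,240)$ | $[39,119+b_i)$ | $[45,125)$ |

There are two exceptions. Job $A_1$ is released at local time 1, which is absolute time 0, and $C_\nu$ has local deadline 220. The right gadgets span $[0,H)$, where $H=220\nu+19$. The $\nu$ left gadgets are their mirror images under $t\mapsto-t$.

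**Linking jobs.** For $i=1,\dots,\nu$, job $Z_i$ has window $[-\theta_i,\theta_i)$, where $\theta_i=o_i+60$.

**Fillers.** A *tile* is an interval $[10+80z,90+80z)$ with $z$ an integer. For each tile that meets $[-H,H)$, there are $m-2$ jobs with that tile as their window.

We ask whether there is a schedule with at most $2\nu$ late jobs.

**Proposition 5.** *If at most $2\nu$ jobs are late, then in each gadget exactly one of $F_i,T_i$ is late, and all other jobs are on time.*

*Proof.* Consider the local intervals $[45,49)$ and $[115,119)$ of a gadget. On either side of time 0, the tile boundaries in local time are spaced 80 apart and are congruent to 11 modulo 20. So each of the two intervals lies within one tile. These tiles differ, because one of $51,71,91,111$ is a boundary.

The first interval lies in the windows of $A_i$, $F_i$ and $T_i$, whose lengths exceed 80 by at most 1, 2 and 0, respectively. To be on time, these jobs need at least $3+2+4=9$ units of work in the interval. The fillers of its tile need $4(m-2)$ more, but only $4m$ units are available. So one of $A_i,F_i,T_i$ or one of these fillers is late. Likewise, one of $B_i,F_i,T_i$ or a filler of the second tile is late.

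The intervals considered for different gadgets are more than 80 apart, so different gadgets involve disjoint sets of jobs. Each of the $2\nu$ gadgets thus accounts for exactly one late job, and no other job is late. That job must belong to both sets found for the gadget, so it is $F_i$ or $T_i$. ∎

**Definition 8.** For a set $X$ of jobs, let $n_X(t)$ be the number of their windows containing $t$, and put
$$\sigma(X)=\int\min\{2,n_X(t)\}\,dt-80|X|.$$
For $R\subseteq\{1,\dots,\nu\}$, let $K(R)$ consist of the following right jobs: all $A_i,B_i,C_i,D_i$, the $F_i$ with $i\in R$, and the $T_i$ with $i\notin R$. The *gaps* of $K(R)$ are the times covered by exactly one of its windows. Let $\gamma_i(R)$ be their total length within $[0,\theta_i)$.

A set $X$ that can be completed on time on two machines satisfies $\sigma(X)\ge0$.

**Proposition 6.** *Write $R_{<i}=R\cap\{1,\dots,i-1\}$. Then*
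$$\sigma(K(R))=b(R)-1,\qquad
\gamma_i(R)=40i-b(R_{<i})+\begin{cases}-2&\text{if }i\in R,\\+4&\text{if }i\notin R.\end{cases}$$

*Proof.* The windows of $K(R)$ cover exactly $[0,H)$. In local times, the gaps are:

- $[1,20)$ in gadget 1 and $[220,240)$ in gadget $\nu$;
- $[20,39)$ and $[119+b_i,140)$ in each gadget $i\in R$, of total length $40-b_i$;
- $[20,45)$ and $[125,140)$ in each gadget $i\notin R$, of total length $40$.

Their total length is $39+40\nu-b(R)$. Since $|K(R)|=5\nu$,
$$\sigma(K(R))=2H-\big(39+40\nu-b(R)\big)-400\nu=b(R)-1.$$
The gaps before $\theta_i$ have length $19+40(i-1)-b(R_{<i})$, plus 19 if $i\in R$ and plus 25 otherwise. ∎

*Proof of Theorem 5.* **From a schedule to a partition.**

Suppose that at most $2\nu$ jobs are late. By Proposition 5, all fillers are on time, so they occupy $m-2$ machines throughout $[-H,H)$. The other on-time jobs are the linking jobs, a set $K=K(R)$, and the mirror image $K'$ of a set $K(R')$. At most two of these jobs run at any time. Proposition 6 gives $b(R)\ge1$ and $b(R')\ge1$.

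Suppose that $i\in R\cap R'$, and let $X=K\cup K'\cup\{Z_1,\dots,Z_i\}$. Adding these linking jobs to $K\cup K'$ raises $\min\{2,n_X(t)\}$ from 1 to 2 on the gaps within $[-\theta_i,\theta_i)$. It changes nothing elsewhere. Since $b(R),b(R')\le2$,
$$\sigma(X)=\sigma(K)+\sigma(K')+\gamma_i(R)+\gamma_i(R')-80i\le1+1-2-2<0.$$
This is impossible. So $R$ and $R'$ are disjoint, and $b(R)=b(R')=1$.

**From a partition to a schedule.**

Let $b(R)=1$, and let $R'$ be the complement of $R$. Give $m-2$ machines to the fillers. Put $\delta_i=1-b(R_{<i})$, so that $1=\delta_1\ge\dots\ge\delta_{\nu+1}=0$. Run the jobs of $K(R)$ at the following local times.

| Job | Execution |
|---|---|
| $A_i$ | $[\delta_i,\,80+\delta_i)$ |
| $B_i$ | $[80+\delta_{i+1},\,160+\delta_{i+1})$ |
| $C_i$ | $[140,160)$ and $[160+\delta_{i+1},\,220+\delta_{i+1})$ |
| $D_i$ | its whole window |
| $F_i$, for $i\in R$ | its window except $[80+\delta_{i+1},\,80+\delta_i)$ |
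| $T_i$, for $i\notin R$ | its whole window |

The difference $\delta_i-\delta_{i+1}$ is $b_i$ for $i\in R$ and 0 otherwise. So each job receives 80 units inside its window.

At most two of these jobs run at once. During $[20,140)$, the jobs $A_i$ and $B_i$ overlap only if $i\in R$, and then only while $F_i$ pauses. During $[140,160)$, only $B_i$ and $C_i$ run. During $[160,240)$, job $D_i$ runs alongside $B_i$, then $C_i$, and then $A_{i+1}$ if $i<\nu$. Before local time 20 of the first gadget, only $A_1$ runs. Schedule the left side symmetrically, using $R'$.

A machine is free during every gap. Each $i$ lies in exactly one of $R,R'$, so the gaps inside the window of $Z_i$ have total length
$$\gamma_i(R)+\gamma_i(R')=80i+2-(b_1+\dots+b_{i-1})\ge80i.$$
We can therefore give $Z_1,Z_2,\dots,Z_\nu$, in this order, 80 units of unused gap time each, inside their windows. Exactly $2\nu$ jobs are late. ∎

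## 6 Conclusion

For every fixed $m\ge2$, preemptive throughput maximization with release dates is NP-hard already for unweighted jobs of equal length. It is solvable in pseudo-polynomial time with arbitrary lengths, weights and machine speeds, and also with speed scaling under an energy budget. We have not tried to optimize the exponents. We leave open whether the exponent of $P$ must grow with $m$, and whether a pseudo-polynomial algorithm exists for a fixed number of unrelated machines.

## References

[1] S. Albers, A. Antoniadis, G. Greiner. On multi-processor speed scaling with migration. *SPAA*, 2011.

[2] E. Angel, E. Bampis, V. Chau. Throughput maximization in the speed-scaling setting. arXiv:1309.1732, 2013.

[3] E. Angel, E. Bampis, V. Chau, N. K. Thang. Throughput maximization in multiprocessor speed-scaling. *Theoretical Computer Science* 630, 2016.

[4] P. Baptiste. An $O(n^4)$ algorithm for preemptive scheduling of a single machine to minimize the number of late jobs. *Operations Research Letters* 24, 1999.

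[5] P. Baptiste, P. Brucker, S. Knust, V. G. Timkovsky. Ten notes on equal-processing-time scheduling. *4OR* 2, 2004.

[6] P. Baptiste, M. Chrobak, C. Dürr, W. Jawor, N. Vakhania. Preemptive scheduling of equal-length jobs to maximize weighted throughput. *Operations Research Letters* 32, 2004.

[7] P. Brucker, S. A. Kravchenko. Preemption can make parallel machine scheduling problems hard. Technical report, Universität Osnabrück, 1999.

[8] J. Du, J. Y.-T. Leung, C. S. Wong. Minimizing the number of late jobs with release time constraint. *Journal of Combinatorial Mathematics and Combinatorial Computing* 11, 1992.

[9] A. Federgruen, H. Groenevelt. Preemptive scheduling of uniform machines by ordinary network flow techniques. *Management Science* 32, 1986.

[10] W. A. Horn. Some simple scheduling algorithms. *Naval Research Logistics Quarterly* 21, 1974.

[11] E. C. Horvath, S. Lam, R. Sethi. A level algorithm for preemptive scheduling. *Journal of the ACM* 24, 1977.

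[12] S. A. Kravchenko. On the complexity of minimizing the number of late jobs in unit time open shop. *Discrete Applied Mathematics* 100, 2000.

[13] E. L. Lawler. Preemptive scheduling of uniform parallel machines to minimize the weighted number of late jobs. Technical report, Mathematisch Centrum, Amsterdam, 1979.

[14] E. L. Lawler. Recent results in the theory of machine scheduling. In *Mathematical Programming: The State of the Art*, Springer, 1983.

[15] E. L. Lawler. A dynamic programming algorithm for preemptive scheduling of a single machine to minimize the number of late jobs. *Annals of Operations Research* 26, 1990.

[16] N. Vakhania, F. Werner, K. J. Ramírez-Fuentes, V. Pacheco-Valencia. An overview of some single machine scheduling problems: polynomial algorithms, complexity and approximability. arXiv:2405.18789, 2024.

## Appendix

### Proof of Lemma 1

The release dates and deadlines divide the horizon into fewer than $2n$ intervals. Call an interval of length $\ell$ *long* if $\ell v_1>P$. Replace each long interval by $P$ slots of capacity 1. Replace every other interval by $\ell(v_i-v_{i+1})$ slots of capacity $i$ for each $i=1,\dots,m$, where $v_{m+1}=0$. This creates $\ell v_1\le P$ slots, and for every $h$ they satisfy
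$$\sum_u\min\{c_u,h\}=\ell\sum_{i=1}^m(v_i-v_{i+1})\min\{i,h\}=\ell g(h).\tag{4}$$

Number the slots interval by interval, and allow each job in the slots that come from its window. These slots are consecutive, the deadline order is preserved, and $L\le2nP$.

Suppose that an $S$-schedule exists. In the slots of an interval of length $\ell$, any $h\ge1$ jobs receive at most $\ell g(h)$ units. For a long interval this follows from $P<\ell v_1$, and otherwise from (4). By Theorem 2, the machines can execute these amounts within the interval. So $S$ can be completed on time.

Conversely, suppose that $S$ can be completed on time, and let $X\subseteq S$. If some window of $X$ contains a long interval, then $\sum_u\min\{c_u,n_X(u)\}\ge P\ge p(X)$. Otherwise, by (4), this sum is an upper bound on the work that the machines can perform on $X$, so it is again at least $p(X)$. Theorem 1 gives an $S$-schedule. ∎

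### Proof of Theorem 3

Apply Lemma 1, and compute $G$ in order of increasing $k$ and then increasing $t-s$. By Proposition 2, the entry $G_n(0,L,0)$ is the optimal value.

Store each demand as the list of its nonzero entries. There are $P$ possible pairs $(j,q_j)$ with $q_j>0$, so there are at most $(P+1)^{3m+1}$ demands.

The work is dominated by (R3). An application of this rule is determined by $(k,s,x,t,q',q'',Y)$, since (1) then determines $q$. The set $Y$ lies in the support of $q'+q''$, which leaves $O(1)$ choices for fixed $m$. The total is
$$O(nL^3P^{6m+2})=O(n^4P^{6m+5})$$
operations, and all finite table entries are integers between 0 and $W$.

Tracing back the maximizing rules gives an optimal set and a slot schedule for it, as in the first half of Proposition 2. The algorithm of [11], applied to each interval, converts this into a schedule on the machines. ∎
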